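\documentclass{amsart}
\usepackage{geometry, amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{exa}[teo]{Example}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\A}{\mathbf{a}}

\title[Symmetry and exact decay of extremals]{Symmetry and exact decay of Poincar\'e-Sobolev extremals\\ in Steiner symmetric sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the extremals of subcritical, superhomogeneous Poincar\'e-Sobolev inequalities on an arbitrary Steiner symmetric open set. Up to translations preserving the set, all minimizing sequences are precompact and all positive extremals are Steiner symmetric. Each positive extremal is then bounded from above and below by a capacitary potential, with constants depending only on the dimension and the exponents. We also determine its exact exponential decay rate in every direction, for every $1<p<\infty$. The rate is an Agmon-type distance, built from separable $p$-harmonic functions on the limit cylinders of the set. The symmetry and decay results hold for all positive finite energy solutions of the Lane-Emden equation.
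\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{A model case: the strip}
Amick and Toland \cite{AT} and Bona, Bose and Turner \cite{BBT} constructed positive finite energy solutions of $-\Delta u=u^{q-1}$, $q>2$, in the strip $\R\times(-1,1)$, with zero boundary values. Such solutions are well understood (see for example \cite{BN1}). After a translation they are even, they decrease in $|x_1|$ and $|x_2|$, and they are comparable to
\[
e^{-\frac{\pi}{2}|x_1|}\,\cos\left(\frac{\pi}{2}\,x_2\right).
\]
Thus the decay is that of a harmonic function, and $q$ plays no role in it. Our aim is to find the counterpart of this picture for the $p$-Laplacian on a general Steiner symmetric set.

Throughout the paper $N\ge2$, $1<p<\infty$ and
\begin{equation}\label{pq}
p<q<\frac{N\,p}{N-p}\ \text{ if } p<N,\qquad p<q<\infty\ \text{ if } p=N,\qquad p<q\le\infty\ \text{ if } p>N.
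\end{equation}
We consider
\[
\lambda_{p,q}(\Omega)=\inf_{\varphi\in W^{1,p}_0(\Omega)}\left\{\int_\Omega|\nabla\varphi|^p\,dx\,:\,\|\varphi\|_{L^q(\Omega)}=1\right\},
\]
and write $\lambda_p(\Omega)$ for the same quantity with $q=p$. Minimizers are called {\it extremals}. They have constant sign. For $q<\infty$, the non-negative ones solve the Lane-Emden equation
\begin{equation}\label{LE}
-\Delta_p u=\lambda\,u^{q-1}\quad\text{in }\Omega,\qquad u\in W^{1,p}_0(\Omega),
\end{equation}
with $\lambda=\lambda_{p,q}(\Omega)$.

We write $y\preceq x$ if $|y_i|\le|x_i|$ for every $i$. A set $F$ is {\it Steiner symmetric} if $y\preceq x\in F$ implies $y\in F$, that is, if it is symmetric and convex in each coordinate direction. A function $u\ge0$ is Steiner symmetric if $y\preceq x$ implies $u(y)\ge u(x)$. We denote by $\mathfrak S^N$ the class of Steiner symmetric open sets other than $\emptyset$ and $\R^N$. Its members may be irregular and unbounded in every coordinate direction.

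Brasco, Briani and Prinari proved in \cite{BBP} that every $\Omega\in\mathfrak S^N$ has a Steiner symmetric extremal, and that Steiner symmetric extremals satisfy
\begin{equation}\label{old}
u(x)\le C\,e^{-a|x|},\qquad\text{with } a=a(p,q,\lambda_p(\Omega))>0,\quad C=C(N,p,q,\Omega).
\end{equation}
Their constant $C$ depends on how the sections of $\Omega$ behave at infinity, and their exponent $a$ is not sharp. The same authors later treated existence in periodically perforated sets \cite{BBP2} and exponential upper bounds for eigenfunctions of the $p$-Laplacian \cite{BBP3}.

\subsection{Main results}
Let $\Omega\in\mathfrak S^N$ and let $r_\Omega$ be its inradius. We call $T_\Omega$ the span of the coordinate vectors $\e_i$ such that $\Omega+\R\,\e_i=\Omega$. We call $h_\Omega$ the {\it capacitary potential} of the ball $B_{r_\Omega/2}$ centered at the origin, i.e. the minimizer of $\int|\nabla\varphi|^p\,dx$ among the functions $\varphi\in W^{1,p}_0(\Omega)$ which equal $1$ on that ball.

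The decay rates involve the following quantity. For $n\ge1$ and $\omega\in\mathfrak S^n$, we set
\begin{equation}\label{kappa}
\kappa_p(\omega)=\sup\Big\{\kappa\ge0\,:\,\exists\, g>0 \text{ such that } e^{-\kappa t}g(y)\text{ is $p$-harmonic in }\R\times\omega\Big\}.
\end{equation}
We will see that $0<\kappa_p(\omega)<\infty$ and that
\begin{equation}\label{explicit}
\kappa_2(\omega)=\sqrt{\lambda_2(\omega)},\qquad \kappa_p\big((-R,R)\big)=\frac{\pi\,p}{4\,(p-1)\,R}.
\end{equation}
For $I\subseteq\{1,\dots,N\}$, let $E_I$ be the span of $\{\e_i\}_{i\in I}$ and let $x_I$ be the orthogonal projection of $x$ on $E_I$. The {\it limit cylinder} $\Omega_I$ and its section $\omega_I\subseteq E_I^\perp$ are defined by
\[
\Omega_I=\operatorname{int}\{x\,:\,x+E_I\subseteq\Omega\}=E_I\times\omega_I .
\]
We put $\mathcal I=\{I\ne\emptyset:\Omega_I\neq\emptyset\}$. We set $\kappa_I=\kappa_p(\omega_I)$ for $I\in\mathcal I$, and $\kappa_I=+\infty$ for the other non-empty $I$. Finally, we define
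\begin{equation}\label{rho}
\rho_\Omega(x)=\inf\left\{\sum_{k=1}^m\kappa_{I_k}\,|z_k-z_{k-1}|\ :\ m\ge 0,\ z_0=0,\ z_m=x,\ I_k\in\mathcal I,\ z_{k-1},z_k\in E_{I_k}\right\},
\end{equation}
with $\inf\emptyset=+\infty$. This is the cost of travelling from $0$ to $x$, when moving inside $E_I$ costs $\kappa_I$ per unit length.

\begin{main}
Assume \eqref{pq} and let $\Omega\in\mathfrak S^N$.
\begin{itemize}
\item[(i)] {\rm Compactness.} For every minimizing sequence $\{u_n\}$ of $\lambda_{p,q}(\Omega)$, there are $z_n\in T_\Omega$ such that a subsequence of $\{u_n(z_n+\cdot)\}$ converges strongly in $W^{1,p}_0(\Omega)$.
\end{itemize}
Let now $u$ be a non-negative extremal and set $M=r_\Omega^{-N/q}$. Alternatively, for $q<\infty$ and $\lambda>0$, let $u$ be any positive solution of \eqref{LE} and set $M=(\lambda\,r_\Omega^p)^{-1/(q-p)}$.
\begin{itemize}
\item[(ii)] {\rm Symmetry.} After a translation by a vector of $T_\Omega$, the function $u$ is Steiner symmetric.
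\vskip.1cm
\item[(iii)] {\rm Two-sided bound.} After this translation,
\[
\frac1C\,M\,h_\Omega\le u\le C\,M\,h_\Omega\quad\text{in }\Omega,\qquad\text{with } C=C(N,p,q).
\]
\item[(iv)] {\rm Exact rate.} After this translation, for every $x\neq0$
\[
\lim_{t\to+\infty}-\frac{\log u(t\,x)}{t}=\rho_\Omega(x)\in(0,+\infty].
\]
Moreover, let
\[
a_\Omega=\min_{1\le i\le N}\kappa_{\{i\}}\in(0,+\infty].
\]
For every $a<a_\Omega$ we have $u(x)\le C\,M\,e^{-a|x|}$, with $C=C(N,p,q,\Omega,a)$. For $a>a_\Omega$, no such bound holds.
\end{itemize}
\end{main}

\begin{rem}[Universal constants]\label{rem:univ}
Point (iii) and Lemma \ref{lm:h} give
\[
u(x)\le C(N,p,q)\,M\,\exp\left(-\frac{\lambda_p(\Omega)^{1/p}}{\gamma_p}\,|x|\right),\qquad \gamma_p=\begin{cases}1,&p=2,\\ p+1,&p\ne2.\end{cases}
\]
Thus, apart from the scaling factor $M$, the constant in \eqref{old} need not depend on $\Omega$, and the exponent need not depend on $q$. For $p=2$ this exponent is optimal (Example \ref{ex:2}). For $N=2$ and every $p$, Example \ref{ex:plane} gives the optimal universal exponent in terms of $r_\Omega$.
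\end{rem}

\begin{rem}[The threshold]
For $a=a_\Omega$ the bound in (iv) holds on some sets and fails on others (Examples \ref{ex:plane} and \ref{ex:end}). We have no closed formula for $\kappa_p(\omega)$ for general $p$ and $\omega$.
\end{rem}

\begin{rem}[Earlier symmetry results]
Point (ii) is a theorem of Gidas-Ni-Nirenberg type \cite{GNN}. For $p=2$ it is classical in bounded sets \cite{BN2} and in straight cylinders \cite{BN1}. For $p\neq2$ and smooth bounded sets, we refer to Damascelli and Sciunzi \cite{DS}. Here we need neither smoothness nor boundedness.
\end{rem}

\subsection{Comments on the proofs}
Point (i) is a short concentration-compactness argument in the spirit of Lions \cite{Li}. For (ii), we combine Brock's continuous Steiner symmetrization \cite{Br} with the connectedness of $\{\nabla u\ne0\}$. The latter property, and the second order estimate behind it, go back to \cite{DS} for smooth bounded sets. Brock's method has recently been used in balls by Zhan \cite{Zh}.

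The main issue in (iii) is to show that $u$ starts to decay at a universal distance from the origin. We use the fact that monotone solutions minimize the energy among suitable competitors, an idea of Alberti, Ambrosio and Cabr\'e \cite{AAC}. We then use concave functions of $h_\Omega$ as barriers. The necessary lower bound on $|\nabla h_\Omega|$ comes from a dilation argument as in Lewis \cite{Le}.

Point (iv) is modelled on the results of Agmon \cite{Ag} and of Carmona and Simon \cite{CS} for ground states of many-body Schr\"odinger operators, whose proofs are linear in nature. The number $\kappa_p(\omega)$ is a cylindrical analogue of the exponent of separable $p$-harmonic functions in cones \cite{To,Ar,PV}. The difficulty is that $\omega$ may be unbounded and may have arbitrarily thin parts. In unbounded sets, even for linear operators, the threshold for the existence of positive solutions can differ from the threshold for the maximum principle (see \cite{BR}). The Liouville-type Theorem \ref{teo:liouville} excludes this in our setting. We prove it by induction on the limit cylinders, and we handle the thin parts by an exponential test function, similar to those of Barles and Murat \cite{BM}.

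\subsection{Plan of the paper}
Section \ref{sec:2} collects geometric facts and basic estimates. Points (i), (ii) and (iii) are proved in Sections \ref{sec:3}, \ref{sec:4} and \ref{sec:5}. Section \ref{sec:6} deals with $p$-harmonic functions in cylinders, and Section \ref{sec:7} derives point (iv). Section \ref{sec:8} contains the examples.

\section{Preliminaries}\label{sec:2}

\subsection{Notation and geometry}
We set $\A(\xi)=|\xi|^{p-2}\xi$ and $d_F(x)=\operatorname{dist}(x,\R^N\setminus F)$. Functions in $W^{1,p}_0(\Omega)$ are extended by zero. We denote by $\|\cdot\|_s$ the norm of $L^s(\R^N)$ and often omit $dx$.

Every $\Omega\in\mathfrak S^N$ is star-shaped with respect to the origin. Every point of $\R^N\setminus\Omega$ is the vertex of a closed orthant contained in $\R^N\setminus \Omega$.

\begin{lm}\label{lm:geo}
Let $\Omega\in\mathfrak S^N$.
\begin{itemize}
\item[(a)] If $F\ne\R^N$ is a Steiner symmetric set, then $d_F$ is Steiner symmetric. In particular, $r_\Omega=d_\Omega(0)$, and $\Omega_I\in\mathfrak S^N$ for every $I\in\mathcal I$.
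\item[(b)] If $\varphi\in W^{1,p}(\R^N)$ vanishes a.e. outside $\Omega$, then $\varphi\in W^{1,p}_0(\Omega)$.
\item[(c)] For every $\delta>0$ and $\varphi\in W^{1,p}_0(\Omega)$,
\[
\int_{\{d_\Omega<\delta\}}|\varphi|^p\le C(N,p)\,\delta^p\int_\Omega|\nabla\varphi|^p.
\]
\end{itemize}
\end{lm}
\begin{proof}
(a) Let $0\le y_i\le x_i$ and $w\notin F$. The point $w'$ with coordinates $x_i+|w_i-y_i|$ satisfies $w\preceq w'$, so $w'\notin F$. Since $|w'-x|=|w-y|$, we get $d_F(x)\le d_F(y)$.

(b) If $x\in\overline\Omega$ and $0<s<1$, then $s\,x\preceq x'$ for all $x'$ close to $x$. Hence $s\,\overline\Omega\subseteq\Omega$. It now suffices to cut off $\varphi$, dilate it and mollify.

(c) Tile $\R^N$ by cubes of side $\delta$. If a cube meets $\{d_\Omega<\delta\}$, the orthant property shows that $\varphi$ vanishes on a fixed fraction of the concentric cube of side $5\delta$. We apply Poincar\'e's inequality on these larger cubes and sum.
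\end{proof}

By (c) with $\delta=2\,r_\Omega$, the Sobolev embedding and the inclusion $B_{r_\Omega}\subseteq\Omega$, we recover the bounds (compare \cite[Proposition 3.4]{BBP})
\begin{equation}\label{inr}
\frac1C\le r_\Omega^p\,\lambda_p(\Omega)\le C,\qquad \frac1{C'}\le r_\Omega^{p-N+\frac{Np}{q}}\,\lambda_{p,q}(\Omega)\le C',
\end{equation}
with $C=C(N,p)$ and $C'=C'(N,p,q)$.

We call $b:\R^N\to[0,+\infty]$ {\it increasing} if $y\preceq x$ implies $b(y)\le b(x)$. For such a function with $b(0)=0$, and for $L>0$, we set
\begin{equation}\label{infconv}
b_L(x)=\inf_{x'\in\R^N}\big\{b(x')+L\,|x-x'|\big\}.
\end{equation}
Then $b_L$ is $L$-Lipschitz and $0\le b_L\le b$. It is also increasing, because $y\preceq x$ means that $y$ is the image of $x$ under a diagonal matrix of norm at most $1$.

\subsection{Elliptic estimates}
We use the following standard facts (see \cite{Tr,DB,HKM}). In (E1) and (E2), $v\ge0$ solves $-\Delta_pv=W\,v^{p-1}$ with $0\le W\le K$.
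\begin{itemize}
\item[(E1)] The function $v$ satisfies Harnack's inequality and interior $C^{1,\alpha}$ estimates.
\item[(E2)] Let the equation hold in $\Omega\cap B$, where $B$ is a ball and $\Omega\in\mathfrak S^N$. Let $v$ vanish on $B\cap\partial\Omega$, continuously or in the Sobolev sense. Then its extension by zero is a subsolution in $W^{1,p}_{\rm loc}(B)$. On smaller concentric balls it satisfies the Caccioppoli, $L^\infty-L^p$ and H\"older estimates. By the orthant property, the constants depend only on $N,p,K$ and the radii.
\item[(E3)] The weak comparison principle for $\Delta_p$ holds in unbounded sets, provided the subsolution tends to $0$ at infinity and the supersolution is non-negative. If two ordered $p$-harmonic functions in a connected open set touch, and one of them has no critical points, then they coincide.
\end{itemize}
By \cite[Theorem 7.3]{BBP}, every positive solution $u$ of \eqref{LE} is bounded and decays exponentially, with constants depending on $u$. By (E1) and (E2), we get
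\begin{equation}\label{qual}
u\in C^1(\Omega)\cap C(\R^N)\cap L^1(\R^N),\qquad \lim_{|x|\to\infty}u(x)=0,\qquad \int|x|\,|\nabla u|<\infty.
\end{equation}
For $q=\infty$, a non-negative extremal tends to $0$ at infinity and has a unique maximum point. It is $p$-superharmonic in $\Omega$ and $p$-harmonic away from that point (see \cite[Appendix A]{BBP}).

Let $v\in W^{1,p}_{\rm loc}(\R^N)$ be non-negative and vanish outside $\Omega$. Let $\phi\ge0$ be Lipschitz with compact support, and let $v$ be $p$-harmonic in $\Omega\cap\{\phi>0\}$. Testing with $\phi^p\,v$ gives $\|\phi\,\nabla v\|_p\le p\,\|v\,\nabla\phi\|_p$. For $p=2$ it gives $\|\nabla(\phi\, v)\|_2=\|v\,\nabla\phi\|_2$. Hence, with $\gamma_p$ as in Remark \ref{rem:univ},
\begin{equation}\label{cacc}
\lambda_p(\Omega)^{1/p}\,\|\phi\,v\|_p\le\gamma_p\,\|v\,\nabla\phi\|_p.
\end{equation}
By a cut-off argument, compact support can be replaced by the condition $\phi\,v\in L^p$.

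\begin{lm}\label{lm:dil}
Let $\overline{B_\delta}\subseteq\Omega\in\mathfrak S^N$. Let $v\in C(\R^N)$ be non-negative, $p$-harmonic in $\Omega\setminus\overline{B_\delta}$, and vanish outside $\Omega$ and at infinity. Suppose that for some $c>0$ and all $s>1$ close to $1$,
\[
v(s\,x)\le\big(1-c\,(s-1)\big)\,v(x)\qquad\text{for }|x|=\delta.
\]
Then $-\langle x,\nabla v\rangle\ge c\,v$ in $\Omega\setminus\overline{B_\delta}$.
\end{lm}
\begin{proof}
Since $s^{-1}\Omega\subseteq\Omega$, the inequality extends to $s^{-1}\Omega\setminus\overline{B_\delta}$ by comparison. We then differentiate at $s=1$.
\end{proof}

\subsection{The capacitary potential}
The function $h_\Omega$ is continuous on $\R^N$ and satisfies $0<h_\Omega\le 1$ in $\Omega$. It is $p$-superharmonic in $\Omega$ and $p$-harmonic in $\Omega\setminus\overline{B_{r_\Omega/2}}$. Comparison with a radial function gives $h_\Omega\ge c(N,p)>0$ on $B_{3r_\Omega/4}$. Therefore, if $V=h_\Omega$ or $V$ is positive and $p$-harmonic in $\Omega$, a Harnack chain yields
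\begin{equation}\label{chain}
|\log V(x)-\log V(y)|\le C\,(1+|x-y|),\qquad\text{if } d_\Omega\ge\delta\text{ on the segment }[x,y],
\end{equation}
with $C=C(N,p,\delta,r_\Omega)$.

\begin{lm}\label{lm:h}
Let $\Omega\in\mathfrak S^N$ with $r_\Omega=1$, and set $\alpha=\lambda_p(\Omega)^{1/p}/\gamma_p$. There are $c,C>0$, depending only on $N$ and $p$, such that
\[
h_\Omega\le C\,e^{-\alpha|x|}\quad\text{in }\R^N,\qquad |x|\,|\nabla h_\Omega|\ge c\,h_\Omega\quad\text{in }\Omega\setminus\overline{B_{1/2}}.
\]
\end{lm}
\begin{proof}
We write $h=h_\Omega$. The first bound is Agmon's argument \cite{Ag} (see also \cite{LW}). For $R\ge1$, we use \eqref{cacc} with
\[
\phi(x)=\min\{(2|x|-1)_+,1\}\,e^{\alpha\min\{|x|,R\}}.
\]
The contributions of $B_R\setminus B_1$ to the two sides cancel, so
\[
\alpha^p\,e^{p\alpha R}\int_{\R^N\setminus B_R}h^p\le\int_{B_1}|\nabla\phi|^p.
\]
We conclude by \eqref{inr} and (E2).

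For the second bound, pick $w\notin\Omega$ with $|w|=1$. By (E2), $h\le1/2$ in a ball of universal radius centered at $w$. Harnack's inequality for $1-h$ in $B_1\setminus\overline{B_{1/2}}$ gives $1-h\ge c$ on $\partial B_{3/4}$. Comparison with a radial function gives $1-h\ge c\,(|x|-1/2)$ in $B_{3/4}\setminus B_{1/2}$. Now Lemma \ref{lm:dil} applies.
\end{proof}

\section{Proof of the Main Theorem: compactness}\label{sec:3}

\begin{proof}[Proof of point {\rm (i)}]
We set $\lambda=\lambda_{p,q}(\Omega)$. By \eqref{inr}, the sequence $\{u_n\}$ is bounded in $W^{1,p}(\R^N)$. If $q<\infty$, we tile $\R^N$ by unit cubes $Q$ and use the Sobolev embedding on each of them:
\[
1=\sum_Q\|u_n\|_{L^q(Q)}^q\le C\,\|u_n\|^p_{W^{1,p}}\,\sup_Q\|u_n\|_{L^q(Q)}^{q-p}.
\]
Thus there are cubes $Q_n$, with centers $x_n$, such that $\|u_n\|_{L^q(Q_n)}\ge c>0$. If $q=\infty$, we choose $x_n$ with $|u_n(x_n)|=1$.

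Up to a subsequence, the coordinates of $x_n$ with index in some set $J$ diverge in modulus, and the others are bounded. We put $z_n=(x_n)_J$ and $v_n=u_n(z_n+\cdot)$. We may assume that $v_n\to v\not\equiv0$ weakly in $W^{1,p}(\R^N)$, strongly in $L^q_{\rm loc}$ and almost everywhere. For a.e. $x$ with $v(x)\ne0$, we have $z_n+x\in\Omega$ for large $n$. Hence $x$ belongs to the Steiner symmetric set
\[
F=\{x:x+E_J\subseteq\Omega\}\subseteq\Omega.
\]
By Lemma \ref{lm:geo}(b), $v\in W^{1,p}_0(\Omega)$.

We claim that $\|v\|_q=1$. This is clear for $q=\infty$. For $q<\infty$, let $m=\|v\|_q^q\in(0,1]$ and $\zeta_R=\min\{(|x|/R-1)_+,1\}$. Since $\zeta_R\,v_n\in W^{1,p}_0(\Omega-z_n)$, we have
\[
\lambda^{1/p}\,\|\zeta_R\,v_n\|_q\le\|\nabla v_n\|_{L^p(\R^N\setminus B_R)}+\frac CR,\qquad \liminf_{n\to\infty}\|\zeta_R\,v_n\|_q^q\ge1-m.
\]
We split $\int|\nabla v_n|^p$ between $B_R$ and its complement, and let first $n$ and then $R$ go to infinity. We obtain
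\[
\lambda\ge\int|\nabla v|^p+\lambda\,(1-m)^{p/q}\ge\lambda\,\big(m^{p/q}+(1-m)^{p/q}\big).
\]
As $p<q$, this forces $m=1$.

Hence $v$ is an extremal and $\|\nabla v_n\|_p\to\|\nabla v\|_p$. By uniform convexity, $\nabla v_n\to\nabla v$ in $L^p$. The minimum principle gives $|v|>0$ in $\Omega$, so $|\Omega\setminus F|=0$. For every $x\in\Omega$ the set $\{x'\in\Omega: x\preceq x'\}$ has positive measure, and so it meets $F$. Therefore $F=\Omega$, which means that $z_n\in T_\Omega$. Poincar\'e's inequality in $\Omega$ now gives $v_n\to v$ in $L^p$.
\end{proof}

\section{Proof of the Main Theorem: symmetry}\label{sec:4}

We will use the following observation twice. If $\Omega\in\mathfrak S^N$ is also symmetric about $\{x_i=c\}$ with $c\neq0$, then it is periodic and convex in the direction $\e_i$. Hence $\e_i\in T_\Omega$.

\subsection{The case $q<\infty$}
Let $u$ be a positive solution of \eqref{LE}. After multiplying $u$ by a constant, we may assume $\lambda=1$. We set $Z=\{x\in\Omega:\nabla u(x)=0\}$. In $\Omega\setminus Z$ the equation is elliptic and analytic, so $u$ is real analytic there.

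\begin{lm}\label{lm:conn}
The set $\Omega\setminus Z$ is connected and dense in $\Omega$.
\end{lm}
\begin{proof}
Density follows from $u^{q-1}>0$.
\vskip.1cm\noindent
{\it Step 1: second derivatives.} In $\Omega\setminus Z$, the function $u_j=\partial_ju$ solves
\[
-\operatorname{div}\big(D\A(\nabla u)\,\nabla u_j\big)=(q-1)\,u^{q-2}\,u_j,
\]
and the eigenvalues of $D\A(\nabla u)$ are comparable to $|\nabla u|^{p-2}$. Let $\beta=(2-p)_+<1$, $\tau>0$ and $\zeta\in C_0^\infty(\Omega)$. We test with $\operatorname{sign}(u_j)\,(|u_j|^{1-\beta}-\tau)_+\,\zeta^2$, which has compact support in $\Omega\setminus Z$. By Young's inequality,
\[
\int_{\{|u_j|^{1-\beta}>\tau\}}|\nabla u|^{p-2}\,|u_j|^{-\beta}\,|\nabla u_j|^2\,\zeta^2\le C\int|\nabla u|^{p-\beta}\,|\nabla\zeta|^2+C\int u^{q-2}\,|\nabla u|^{2-\beta}\,\zeta^2.
\]
Letting $\tau\to0$, we find that $|\nabla u|^{p-2-\beta}|D^2u|^2\in L^1(K\setminus Z)$ for every compact set $K\subseteq\Omega$. The equation gives $|\nabla u|^{p-2}|D^2u|\ge c_K>0$ on $K\setminus Z$. Hence on this set
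\[
|D^2u|+|\nabla u|^{p-2}\,|D^2u|\le C\,\big(|\nabla u|^{p-2}+|\nabla u|^{2p-4}\big)\,|D^2u|^2\le C\,|\nabla u|^{p-2-\beta}\,|D^2u|^2 .
\]
Thus the derivatives of $\nabla u$ and of $\A(\nabla u)$ are integrable on $K\setminus Z$.

Let $D$ be a connected component of $\Omega\setminus Z$. Let $f$ be a component of the vector $\nabla u$ or $\A(\nabla u)$. It is continuous and vanishes on $\Omega\cap\partial D$. Approximating by $1_D\operatorname{sign}(f)(|f|-\tau)_+$, we see that $1_D\,f\in W^{1,1}_{\rm loc}(\Omega)$, with gradient $1_D\nabla f$. Consequently, in $\Omega$,
\begin{equation}\label{split}
1_D\,\nabla u\ \text{ is curl-free},\qquad -\operatorname{div}\A(1_D\,\nabla u)=1_D\,u^{q-1}.
\end{equation}
{\it Step 2: conclusion.} Let $\chi$ be smooth, with $0\le \chi\le 1$ and $\chi=0$ near $0$. By \eqref{qual} and \eqref{split}, the field $\chi(u)\,1_D\nabla u$ is continuous, curl-free in $\R^N$ and compactly supported in $\Omega$. Since $N\ge2$, it is the gradient of a compactly supported function. This function vanishes outside $\Omega$ by the orthant property, so it belongs to $W^{1,p}_0(\Omega)$. Letting $\chi\to1$ and using Poincar\'e's inequality, we obtain $w\in W^{1,p}_0(\Omega)$ with $\nabla w=1_D\nabla u$. By \eqref{split}, the comparison principle and the minimum principle, $0<w\le u$ in $\Omega$.

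Suppose that $D'$ is another component. Then $w$ is a positive constant on $D'$, so $\inf_{D'}u>0$. By \eqref{qual}, $\overline{D'}$ is a compact subset of $\Omega$. Integrating the equation in \eqref{split} for $D'$, we get $\int_{D'}u^{q-1}=0$, a contradiction.
\end{proof}

We recall the continuous Steiner symmetrization in the direction $\e_1$ from \cite{Br} (see also the summary in \cite[Section 2]{Zh}). For $t\ge0$, it acts on subsets of $\R$, preserves measure and inclusions, and maps an interval centered at $c$ to the interval of the same length centered at $c\,e^{-t}$. Applying it to the sections of the superlevel sets of $v\ge 0$, one obtains a function $v^t$ equimeasurable with $v$. The operation commutes with truncations. If $v\ge 0$ is $L$-Lipschitz and supported in $B_R$, then $v^t$ is Lipschitz and
\begin{equation}\label{brock}
\|v^t-v\|_\infty\le L\,R\,t,\qquad \mathcal D_t(v):=\|\nabla v\|_p^p-\|\nabla v^t\|_p^p\ge0.
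\end{equation}

\begin{teo}[{Brock \cite[Theorem 6.2]{Br}}]\label{teo:brock}
Let $v\ge0$ be Lipschitz, compactly supported and of class $C^1$ on $\{0<v<\max v\}$. Assume that $\mathcal D_t(v)=o(t)$ as $t\to0^+$. Let $0<v(y)<\max v$ and $\partial_1v(y)>0$, and let $\ell(y)$ be the least $\ell>0$ such that $v(y+\ell\,\e_1)=v(y)$. Then, at $\widetilde y=y+\ell(y)\,\e_1$,
\[
\partial_1v(\widetilde y)=-\partial_1v(y),\qquad\partial_jv(\widetilde y)=\partial_jv(y)\quad\text{for } j\ge2.
\]
\end{teo}

\begin{proof}[Proof of point {\rm (ii)} for $q<\infty$]
{\it Step 1: local symmetry.} The functions $(u-\tau)_+$ and $(\min\{u,\varepsilon\}-\tau)_+$ are Lipschitz with compact support. We apply \eqref{brock} to them and let $\tau\to0$. We find that $u^t\in W^{1,p}(\R^N)$, that $u^t\to u$ uniformly as $t\to0$, and that $\mathcal D_t(\min\{u,\varepsilon\})\ge0$. Hence
\begin{equation}\label{deficit}
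0\le\mathcal D_t\big((u-\varepsilon)_+\big)\le\mathcal D_t(u),\qquad\text{for every }\varepsilon>0.
\end{equation}
The sections of $\Omega$ are symmetric intervals, so $u^t$ vanishes outside $\Omega$ and belongs to $W^{1,p}_0(\Omega)$.

The action on intervals and the preservation of inclusions give
\[
u^t(x)\ge\min\big\{u(x+s\,\e_1)\,:\,|s|\le t\,|x_1|\big\}.
\]
By equimeasurability and \eqref{qual}, for $t\le1/2$ we get
\[
\|u-u^t\|_1=2\int(u-u^t)_+\le8\,t\int|x_1|\,|\partial_1u|\le C\,t.
\]
Since $\int u^q=\int (u^t)^q$, convexity gives $\int(u^t)^{q-1}(u-u^t)\le0$. By convexity again and the equation,
\[
\frac1p\,\mathcal D_t(u)\le\int\langle\A(\nabla u),\nabla u-\nabla u^t\rangle=\int u^{q-1}\,(u-u^t)\le\|u^{q-1}-(u^t)^{q-1}\|_\infty\,\|u-u^t\|_1=o(t).
\]
By \eqref{deficit}, Theorem \ref{teo:brock} applies to every $(u-\varepsilon)_+$. Thus its conclusion holds for $u$ at each $y\in\Omega$ with $\partial_1u(y)>0$. By the implicit function theorem, $\ell$ is $C^1$ near such a point, with $\nabla\ell=-2\,\e_1$. Hence there is $c>y_1$ such that $u=u\circ\mathcal R$ near $y$, where $\mathcal R$ is the reflection about $\{x_1=c\}$.
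\vskip.1cm\noindent
{\it Step 2: global symmetry.} Let $S$ be the set of points of $\Omega\setminus Z$ near which $u=u\circ\mathcal R$. It is open and non-empty. If $x\in\overline S\cap(\Omega\setminus Z)$, then $u(\mathcal Rx)=u(x)>0$ and $|\nabla u(\mathcal Rx)|=|\nabla u(x)|>0$. Both $u$ and $u\circ\mathcal R$ are then analytic near $x$, and so $x\in S$. By Lemma \ref{lm:conn}, $u=u\circ\mathcal R$ in $\Omega$. It follows that $\mathcal R(\Omega)=\Omega$, and thus $c\,\e_1\in T_\Omega$.

Since $u$ vanishes at infinity, points with $\partial_1u>0$ exist, and $u$ cannot have two parallel hyperplanes of symmetry. Hence $c$ does not depend on $y$, and $\partial_1u\le0$ in $\Omega\cap\{x_1\ge c\}$. We repeat the argument in each coordinate direction.
\end{proof}

\subsection{The case $q=\infty$}

\begin{proof}[Proof of point {\rm (ii)} for $q=\infty$]
We may assume $r_\Omega=1$. Let $u_0$ be the Steiner symmetric extremal of \cite[Theorem 5.2]{BBP}. By strict convexity, it is the only extremal which equals $1$ at the origin.
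\vskip.1cm\noindent
{\it Step 1: $u_0$ has no critical points in $\Omega\setminus\{0\}$.} We first argue as in \cite{KV}. Let $w=1-u_0$ and $\beta=(p-N)/(p-1)$, so that $|x|^\beta$ is $p$-harmonic away from $0$. Let $m(\delta)=\delta^{-\beta}\min_{\partial B_\delta}w>0$. By comparison,
\begin{equation}\label{pole}
m(\delta)\,|x|^\beta\le w\le|x|^\beta\qquad\text{in }B_\delta,\quad\text{for }0<\delta\le1.
\end{equation}
Thus $m(\delta)$ increases to some $m\in(0,1]$ as $\delta\searrow0$. Any limit point of $\delta^{-\beta}w(\delta\,x)$ in $C^1_{\rm loc}(\R^N\setminus\{0\})$ lies above $m\,|x|^\beta$ and touches it on $\partial B_1$. By (E3), it equals $m\,|x|^\beta$. Hence $\langle x,\nabla u_0\rangle<0$ for small $x\ne0$, and Lemma \ref{lm:dil} gives the claim.
\vskip.1cm\noindent
{\it Step 2: polarization.} Let $H=\{x_j<t\}$ with $t\ge0$, and let $\mathcal R$ be the reflection about $\partial H$. The polarization $v^H$ of $v$ equals $\max\{v,v\circ\mathcal R\}$ in $H$ and $\min\{v,v\circ\mathcal R\}$ elsewhere. It preserves $\|v\|_\infty$ and $\|\nabla v\|_p$ (see \cite{BS}). Since $x\preceq\mathcal Rx$ for $x\in H$, it maps non-negative extremals to non-negative extremals.

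Let $\overline x$ be the maximum point of $u$. We may assume that its coordinates are non-negative. Suppose that $c=\overline x_1>0$. Polarizing with $t=\overline x_j/2$ for each $j\ge2$, we obtain an extremal $v$ with maximum point $c\,\e_1$. For $H=\{x_1<c/2\}$ we then have $v^H(0)=1$, that is $v^H=u_0$.

Thus $v\le u_0$ in the connected set $(\Omega\cap H)\setminus\{0\}$, where both functions are $p$-harmonic. Since $v(0)<1$, Step 1 and (E3) give $v<u_0$ in $\Omega\cap H$. Therefore $v\circ\mathcal R=u_0>0$ there, so $\mathcal R(\Omega\cap H)\subseteq\Omega$. The inclusion $\mathcal R(\Omega\setminus H)\subseteq\Omega$ always holds. Hence $\mathcal R(\Omega)=\Omega$ and $\e_1\in T_\Omega$. The same applies to every coordinate, so $\overline x\in T_\Omega$ and $u(\overline x+\cdot)=u_0$.
\end{proof}

\section{Proof of the Main Theorem: the two-sided bound}\label{sec:5}

By scaling we assume $r_\Omega=1$, and we write $h=h_\Omega$. For $q=\infty$, comparison and \eqref{pole} give at once
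\[
(1-2^{-\beta})\,h\le u_0\le h.
\]
Let then $q<\infty$. By \eqref{inr}, the two values of $M$ attached to an extremal are comparable. Thus it is enough to consider a positive Steiner symmetric solution $u$ of \eqref{LE} with $\lambda=1$. In this section, {\it all constants depend only on $N,p,q$}.

\begin{lm}\label{lm:height}
We have $1/C\le u(0)=\|u\|_\infty\le C$.
\end{lm}
\begin{proof}
The lower bound follows from \eqref{inr} and from
\[
\lambda_p(\Omega)\int u^p\le\int|\nabla u|^p=\int u^q\le u(0)^{q-p}\int u^p.
\]
Suppose that $m_n=u_n(0)\to\infty$ along a sequence of such solutions, possibly on different sets. All these sets contain $B_1$. By (E1), a subsequence of $u_n(m_n^{-(q-p)/p}x)/m_n$ converges to a positive solution of $-\Delta_pU=U^{q-1}$ in $\R^N$. For $p<N$ and $q$ as in \eqref{pq}, there is no such solution, by the Liouville theorem of Serrin and Zou \cite{SZ}. For $p\ge N$ there is none either, because positive $p$-superharmonic functions in $\R^N$ are constant.
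\end{proof}

We set $H=\{x_1>0\}$ and
\[
\mathcal E(v)=\int_H\left(\frac1p\,|\nabla v|^p-\frac1q\,v^q\right).
\]

\begin{lm}[One-sided minimality]\label{lm:min}
Let $\zeta:\R^N\to[0,1]$ be Lipschitz and vanish outside $H$. Then $\mathcal E(u)\le\mathcal E((1-\zeta)\,u)$.
\end{lm}
\begin{proof}
Let $v=(1-\zeta)\,u$ and $\tau>0$. For $k\ge0$, we define on $H$
\[
u_k=u(\cdot+k\,\tau\,\e_1),\qquad v_k=\max\{v,u_k\},\qquad\varphi_k=(u_k-v_{k+1})_+.
\]
Since $u_{k+1}\le u_k$, we have $0\le\varphi_k\le u_k-u_{k+1}$ and
\[
\max\{v_{k+1},u_k\}=v_k,\qquad\min\{v_{k+1},u_k\}=u_k-\varphi_k.
\]
Moreover, $\varphi_k=0$ on $\partial H$. By Lemma \ref{lm:geo}(b), its extension by zero is a test function for the equation solved by $u_k$ in $\Omega-k\,\tau\,\e_1$. By convexity,
\[
\begin{split}
\mathcal E(v_k)-\mathcal E(v_{k+1})=\mathcal E(u_k)-\mathcal E(u_k-\varphi_k)&\le\int_H\langle\A(\nabla u_k),\nabla\varphi_k\rangle-\int_H(u_k-\varphi_k)^{q-1}\,\varphi_k\\
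&\le\int_H\big(u_k^{q-1}-u_{k+1}^{q-1}\big)\,(u_k-u_{k+1}).
\end{split}
\]
We have $v_0=u$, and $v_k\to v$ in $W^{1,p}(H)$ because $u_k\to0$ in that space. Summing over $k$, we get
\[
\mathcal E(u)-\mathcal E(v)\le\|u^{q-1}-u^{q-1}(\cdot+\tau\,\e_1)\|_\infty\,\|u\|_1.
\]
By \eqref{qual}, the right-hand side tends to $0$ with $\tau$.
\end{proof}

\begin{prop}\label{prop:univ}
We have $u(x)\le C\,e^{-c|x|}$.
\end{prop}
\begin{proof}
For $R\ge0$, we set
\[
m(R)=\int_{\{x_1>R\}}\big(|\nabla u|^p+u^p\big),\qquad s(R)=m(R)-m(R+1),\qquad\zeta=\min\{(x_1-R)_+,1\}.
\]
By Lemma \ref{lm:height}, $u^q\le C\,u^p$. Lemma \ref{lm:min}, and the equation tested with $\zeta\,u$, give respectively
\[
\int_{\{x_1>R+1\}}\left(\frac1p\,|\nabla u|^p-\frac1q\,u^q\right)\le C\,s(R),\qquad\int_{\{x_1>R+1\}}\big(u^q-|\nabla u|^p\big)\le C\,s(R).
\]
As $q>p$, it follows that $\int_{\{x_1>R+1\}}|\nabla u|^p\le C\,s(R)$. Poincar\'e's inequality for $\zeta\,u$ then gives
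\[
m(R+1)\le C\,\big(m(R)-m(R+1)\big),\qquad\text{for every }R\ge0.
\]
Hence $m(R)\le C\,e^{-cR}\,m(0)$. The same holds in all the directions $\pm\e_i$, so
\[
\int_{\R^N\setminus(-R,R)^N}\big(|\nabla u|^p+u^p\big)\le C\,e^{-cR}\,\|u\|^p_{W^{1,p}}.
\]
In particular, a cube of universal size carries half of $\|u\|^p_{W^{1,p}}$. By Caccioppoli's inequality and Lemma \ref{lm:height}, $\|u\|_{W^{1,p}}\le C$. The $L^\infty-L^p$ estimate in (E2) concludes the proof.
\end{proof}

\begin{proof}[Proof of point {\rm (iii)} for $q<\infty$]
By Lemma \ref{lm:height} and Harnack's inequality, $u\ge c$ on $B_{1/2}$. Comparison gives $u\ge c\,h$.

For the upper bound, we set $W=u^{q-p}$ and $D_\varepsilon=\{0<h<\varepsilon\}$ for $0<\varepsilon<1$. Let $\Phi\in C^2((0,\varepsilon])$ satisfy $\Phi>0$, $\Phi'>0$ and $\Phi''\le0$. By Lemma \ref{lm:h}, in $D_\varepsilon$ we have
\begin{equation}\label{concave}
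-\Delta_p\Phi(h)=(p-1)\,\Phi'(h)^{p-2}\,|\Phi''(h)|\,|\nabla h|^p\ge c\,\Phi'(h)^{p-2}\,|\Phi''(h)|\,\frac{h^p}{|x|^p}.
\end{equation}
We claim that
\begin{equation}\label{barrier}
-\Delta_p\Phi(h)\ge2\,W\,\Phi(h)^{p-1}\ \text{ in }D_\varepsilon\qquad\Longrightarrow\qquad u\le v:=\frac{u(0)}{\Phi(\varepsilon)}\,\Phi(h)\ \text{ in }D_\varepsilon.
\end{equation}
Indeed, let $v_\tau=v+\tau$ with $\tau>0$. By \eqref{qual}, the function $\psi=(u^p-v_\tau^p)_+$ has compact support in $D_\varepsilon$. We test the equation for $u$ with $\psi\,u^{1-p}$ and the inequality for $v$ with $\psi\,v_\tau^{1-p}$, and subtract. By Picone's inequality \cite{AH}, the gradient terms give a non-negative contribution. Thus
\[
0\le\int_{D_\varepsilon}W\left(1-2\,\frac{v^{p-1}}{v_\tau^{p-1}}\right)(u^p-v_\tau^p)_+\ \xrightarrow{\ \tau\to0\ }\ -\int_{D_\varepsilon}W\,(u^p-v^p)_+,
\]
which proves \eqref{barrier}.

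We apply \eqref{barrier} twice. Let $\delta,R>0$. By \eqref{chain} on the segment $[0,x]$ and Lemma \ref{lm:geo}(a), there is $\varepsilon=\varepsilon(N,p,\delta,R)$ such that
\[
D_\varepsilon\subseteq\{d_\Omega<\delta\}\cup\{|x|>R\}.
\]
By (E2), $u\le C\,d_\Omega^\alpha$ for a universal $\alpha>0$. Together with Proposition \ref{prop:univ}, this shows that $\sup_{D_\varepsilon}|x|^p\,W\to0$ as $\varepsilon\to0$, uniformly in $\Omega$ and $u$. For $\Phi(s)=\sqrt s$, the right-hand side of \eqref{concave} equals $c\,|x|^{-p}\,\Phi(h)^{p-1}$. Thus \eqref{barrier} applies with a universal $\varepsilon$, and $u\le C\sqrt h$ in $\Omega$.

Let now $\sigma=(q-p)/8$. The previous bound and Lemma \ref{lm:h} give
\[
|x|^p\,W\le C\,|x|^p\,h^{4\sigma}\le C\,h^{2\sigma}.
\]
For $\Phi(s)=s-s^{1+\sigma}$ and $\varepsilon$ small, the right-hand side of \eqref{concave} is at least $c\,h^\sigma\,|x|^{-p}\,\Phi(h)^{p-1}$. Again \eqref{barrier} applies with a universal $\varepsilon$, and we conclude that $u\le C\,h$.
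\end{proof}

\section{$p$-harmonic functions in cylinders}\label{sec:6}

For an open set $D$, we denote by $\mathcal H(D)$ the class of non-negative continuous functions on the ambient space which are $p$-harmonic in $D$ and vanish outside $D$. From now on, constants may depend on the sets and functions involved.

\subsection{Separable solutions}

\begin{lm}\label{lm:sep}
Let $n\ge1$, $\omega\in\mathfrak S^n$ and $\kappa=\kappa_p(\omega)$. Then $0<\kappa<\infty$ and the following hold.
\begin{itemize}
\item[(a)] There is a Steiner symmetric function $g$, positive in $\omega$, such that $g(0)=1$ and $e^{-\kappa t}g(y)\in\mathcal H(\R\times\omega)$.
\item[(b)] For every $\varepsilon>0$ there is a compact set $K\subseteq\omega$ such that every positive continuous $p$-superharmonic function $V$ in $\R\times\omega$ satisfies
\[
V(t,0)\ge e^{-(\kappa+\varepsilon)|t-s|}\,\min_{y\in K}V(s,y),\qquad\text{for all } s,t\in\R.
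\]
\end{itemize}
\end{lm}
\begin{proof}
{\it Step 1: bounded sections.} We assume that $\omega$ is bounded and construct $g$ as in (a), with some exponent $\kappa'\ge0$ in place of $\kappa$. Let $\mathcal K$ be the set of continuous Steiner symmetric functions $f$ which vanish outside $\omega$ and satisfy $f(0)=1$. It is convex and closed in the uniform norm.

For $f\in\mathcal K$, let $U_f$ be the $p$-harmonic function in $(0,\infty)\times\omega$ which equals $f$ at $t=0$ and vanishes on the lateral boundary and at infinity. For Lipschitz data it is obtained by minimization, and for general data by uniform approximation. It is continuous up to the boundary by the exterior cone condition, and $\|U_f-U_{f'}\|_\infty\le\|f-f'\|_\infty$.

The function $U_f(t,\cdot)$ is Steiner symmetric. Indeed, it is even in each variable by uniqueness. For $s\ge0$, in the part of the cylinder where $y_j>s$, comparison shows that $U_f$ lies below its reflection about $\{y_j=s\}$. In particular, $U_f(t,y)\le U_f(t,0)$.

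Fix $\tau=2^{-k}$. By Harnack's inequality along the axis and by (E2), the map
\[
f\mapsto\frac{U_f(\tau,\cdot)}{U_f(\tau,0)}
\]
is continuous from $\mathcal K$ into a compact subset of $\mathcal K$. By Schauder's theorem it has a fixed point $f$. By uniqueness, $U_f(t+\tau,y)=e^{-\nu\tau}\,U_f(t,y)$ for some $\nu\ge0$. This identity extends $U_f$ to an element of $\mathcal H(\R\times\omega)$. Harnack's inequality gives
\begin{equation}\label{unif}
\nu\le C,\qquad U_f(t,y)\le U_f(t,0)\le C\,e^{C|t|},
\end{equation}
where $C$ depends only on $n$, $p$ and a lower bound for $r_\omega$. By (E2), we may let $k\to\infty$ along a subsequence. The limit satisfies $U(t+s,y)=e^{-\kappa's}U(t,y)$ for all dyadic $s$, so it has the form $e^{-\kappa't}g(y)$.
\vskip.1cm\noindent
{\it Step 2: general sections.} For $k\ge2$, let $\omega^k=((1-1/k)\,\omega)\cap B_k$. These sets belong to $\mathfrak S^n$, have compact closure in $\omega$ and exhaust $\omega$. Let $e^{-\kappa'_kt}g_k(y)$ be given by Step 1. By \eqref{unif} and (E2), a subsequence converges locally uniformly to a function $e^{-\kappa't}g(y)\in\mathcal H(\R\times\omega)$, with $g$ Steiner symmetric and $g(0)=1$. The minimum principle gives $g>0$ in $\omega$. Also $\kappa'>0$, since a non-constant $p$-harmonic function has no interior maximum.

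For $V$ as in (b), comparison in $(s,\infty)\times\omega^k$ gives
\[
V(t,0)\ge e^{-\kappa'_k(t-s)}\,\min_{\overline{\omega^k}}V(s,\cdot),\qquad\text{for }t\ge s.
\]
The case $t\le s$ is symmetric. This proves (b) with $\kappa'$ in place of $\kappa$. Applying it to the functions in \eqref{kappa}, we get $\kappa\le\kappa'$. The reverse inequality holds by definition.
\end{proof}

\begin{lm}\label{lm:lip}
We have $\kappa_p(\R\times\omega)=\kappa_p(\omega)$ for every $\omega\in\mathfrak S^n$. Moreover, let $\Omega\in\mathfrak S^N$ and $J\in\mathcal I$. Let $V=h_\Omega$, or let $V$ be positive and $p$-harmonic in $\Omega_J$. Then for every $\varepsilon>0$
\begin{equation}\label{lip}
|\log V(z)-\log V(z')|\le(\kappa_J+\varepsilon)\,|z-z'|+C_\varepsilon,\qquad\text{for all }z,z'\in E_J.
\end{equation}
\end{lm}
\begin{proof}
The set $\Omega_J$ is invariant under the isometries of $E_J$. Hence Lemma \ref{lm:sep}(b) and \eqref{chain} give \eqref{lip} with $\kappa_p(\R^{|J|-1}\times\omega_J)$ in place of $\kappa_J$. It only remains to prove the first assertion.

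Let $\kappa=\kappa_p(\R\times\omega)$. Clearly $\kappa\ge\kappa_p(\omega)$. Let $e^{-\kappa t}g(s,y)$ be given by Lemma \ref{lm:sep}(a), and let $b(s)=-\log g(s,0)$. The estimate just obtained, applied in $\R^2\times\omega$ with $z=(m\,s,s)$ and $z'=0$, gives
\[
\kappa\,m\,s+b(s)\le(\kappa+\varepsilon)\,\sqrt{m^2+1}\;s+C_\varepsilon,\qquad\text{for }m,s>0.
\]
We divide by $s$ and let $s\to\infty$, then $\varepsilon\to0$, then $m\to\infty$. This shows that $b(s)=o(s)$. Since $b$ is non-decreasing on $[0,\infty)$, there are $s_k\ge k$ such that $b(s_k+k)-b(s_k-k)\le1/k$.

The functions $g(s_k+s,y)/g(s_k,0)$ are bounded by $e^{1/k}$ for $|s|\le k$. A subsequence converges locally uniformly to a function $\widetilde g(s,y)$, which is non-increasing in $s$ and satisfies $\widetilde g(s,0)=1$. Let $\overline g(y)=\lim_{s\to+\infty}\widetilde g(s,y)$. By (E1), $e^{-\kappa t}\overline g(y)$ is $p$-harmonic in $\R\times\omega$. It is positive, because $\overline g(0)=1$. Hence $\kappa_p(\omega)\ge\kappa$.
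\end{proof}

The quantity $\kappa_p$ is non-increasing with respect to inclusion, and $E_{J\setminus I}\times\omega_J\subseteq\omega_I$ for $I\subseteq J$. Thus Lemma \ref{lm:lip} gives
\begin{equation}\label{mono}
\kappa_I\le\kappa_J,\qquad\text{if }\emptyset\ne I\subseteq J.
\end{equation}

\subsection{A Liouville theorem}
We fix $\Omega\in\mathfrak S^N$. Given a set of indices $I$ and a sequence of points $\{x_n\}$, we can pass to a subsequence along which each coordinate either converges or diverges in modulus. We let $J$ be the union of $I$ and the set of diverging indices, and put $z_n=(x_n)_J$. Then $x_n-z_n$ converges. We call $(J,z_n)$ the {\it splitting} of $\{x_n\}$ relative to $I$.

\begin{lm}\label{lm:blow}
Let $I\in\mathcal I$ and $v\in\mathcal H(\Omega_I)\setminus\{0\}$, or else let $I=\emptyset$ and $v=h_\Omega$. Let $\psi_n$ be equi-Lipschitz functions and let $x_n$ be points such that
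\[
\sup_{\R^N}\big(v\,e^{\psi_n}\big)\le2\,v(x_n)\,e^{\psi_n(x_n)}.
\]
Let $(J,z_n)$ be the splitting of $\{x_n\}$ relative to $I$, and suppose that $J\ne\emptyset$. Then $J\in\mathcal I$, and there is $\widetilde v\in\mathcal H(\Omega_J)\setminus\{0\}$ such that, along a subsequence,
\[
\widetilde v(x)\le C\,\liminf_{n\to\infty}e^{\psi_n(z_n)-\psi_n(z_n+x)},\qquad\text{for every }x\in\R^N.
\]
\end{lm}
\begin{proof}
Since $x_n-z_n$ is bounded, the functions $v_n=v(z_n+\cdot)/v(x_n)$ satisfy
\[
v_n(x)\le C\,e^{\psi_n(z_n)-\psi_n(z_n+x)}\le C\,e^{C|x|}.
\]
If $v=h_\Omega$, then $|z_n|\to\infty$, so the ball on which $v_n$ is constant leaves every compact set. In both cases (E2) applies, and a subsequence converges locally uniformly to some $\widetilde v$. This limit is not zero, since $v_n(x_n-z_n)=1$. It is $p$-harmonic in $\Omega_J$, since $\Omega_J\subseteq\Omega_I-z_n$.

If $\widetilde v(x)>0$, then $z_n+x\in\Omega_I$ for large $n$, and hence $x+E_J\subseteq\Omega$. Thus the open set $\{\widetilde v>0\}$ is contained in $\Omega_J$.
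\end{proof}

For $J\in\mathcal I$, we say that a Lipschitz function $\psi$ is {\it $J$-admissible} if there are $0\le\nu<\kappa_J$ and $C\ge0$ such that
\begin{equation}\label{adm}
\psi(z+x)\ge\psi(z)-\nu\,|x_J|-C,\qquad\text{for all }z\in E_J,\ x\in\R^N.
\end{equation}
If $\psi$ and $\psi'$ are $J$-admissible, then the functions $\psi_n=\min\{\psi,\psi'+n\}$ satisfy \eqref{adm} with $\nu$ and $C$ independent of $n$. For such a sequence, the bound in Lemma \ref{lm:blow} becomes $\widetilde v\le C\,e^{\nu|x_J|}$.

\begin{teo}\label{teo:liouville}
Let $I\in\mathcal I$ and $v\in\mathcal H(\Omega_I)$. If $v(x)\le C\,e^{\nu|x_I|}$ in $\R^N$ for some $0\le\nu<\kappa_I$, then $v\equiv0$.
\end{teo}
\begin{proof}
We argue by contradiction. Let $I$ be maximal with respect to inclusion among the sets for which the statement fails, and let $v\not\equiv0$ be a counter-example. We write $D=\Omega_I$ and $\kappa=\kappa_I$, and assume that $1\in I$.
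\vskip.1cm\noindent
{\it Step 1: we may assume that $v\le e^{-\mu x_1}$, with $0<\mu<\kappa$.} We apply Lemma \ref{lm:blow} with $\psi_n=-\nu\sqrt{n^2+|x_I|^2}$. We have $|\nabla\psi_n|\le\nu$, and $D^2\psi_n\to0$ uniformly. Hence we obtain $J\supseteq I$ and $\widetilde v\in\mathcal H(\Omega_J)\setminus\{0\}$ such that
\[
\widetilde v\le C\,e^{-\langle\xi,x\rangle},\qquad\text{for some }\xi\in E_I\text{ with }|\xi|\le\nu.
\]
By \eqref{mono} and the maximality of $I$, we must have $J=I$. Also $\xi\ne0$. Otherwise $\widetilde v$ would be bounded, and \eqref{cacc} in $D$, with $\phi=e^{-\sigma|x|}$ and $\sigma$ small, would give $\widetilde v\equiv0$. We now rotate in $E_I$, normalize and rename.
\vskip.1cm
We introduce some notation. Let $V=e^{-\kappa x_1}g$, where $g=g(x-x_I)$ is given by Lemma \ref{lm:sep}(a) for $\omega_I$. We set
\[
f=v\,e^{\mu x_1}\le1,\qquad\theta=\frac\mu\kappa,\qquad\text{and fix }\ \theta<\theta'<\frac{1+\theta}2.
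\]
{\it Step 2: for every $\delta>0$,}
\begin{equation}\label{fat}
f\le C_\delta\,g^{\theta'}\qquad\text{on }\{d_D\ge\delta\}.
\end{equation}
The function $b=-\log g$ is increasing and vanishes on $E_I$. We define $b_L$ by \eqref{infconv}, with $L=1+2\max_{J\in\mathcal I}\kappa_J$. Let $J\in\mathcal I$ contain $I$. Then $-\log V=\kappa\,x_1+b$ satisfies \eqref{lip}. Thus, for $z\in E_J$ and every $x'$,
\[
b(x')\ge b(x'_J)\ge b(z)-L\,|x'-z|-C.
\]
It follows that
\begin{equation}\label{skeleton}
b-C\le b_L\le b\qquad\text{on }E_J.
\end{equation}
Let $\Psi=\kappa\,x_1+b_L$. Since $b_L$ is increasing, \eqref{skeleton} and \eqref{lip} give, for $z\in E_J$,
\[
\Psi(z+x)\ge\Psi(z+x_J)\ge\Psi(z)-(\kappa_J+\varepsilon)\,|x_J|-C_\varepsilon.
\]
Since $2\,\theta'-\theta<1$ and $\kappa\le\kappa_J$, the function
\[
\mu\,x_1+\theta'\,b_L=\theta'\,\Psi-(\theta'-\theta)\,\kappa\,x_1
\]
is $J$-admissible. So is $\mu\,x_1$.

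We claim that $f\,e^{\theta'b_L}$ is bounded. If not, we apply Lemma \ref{lm:blow} with $\psi_n=\mu\,x_1+\min\{\theta'b_L,n\}$. The suprema of $v\,e^{\psi_n}$ are finite and diverge, so $b_L(x_n)\to\infty$. Since $b_L$ is Lipschitz and vanishes on $E_I$, we have $J\ne I$. By admissibility, $\widetilde v$ is a counter-example for $J$. This contradicts the maximality of $I$.

To get \eqref{fat}, it remains to show that $b-b_L$ is bounded on $\{d_D\ge\delta\}$. Take any sequence $\{x_n\}$ in this set, with splitting $(J,z_n)$ relative to $I$. By Lemma \ref{lm:geo}(a), we have $d_D\ge\delta$ on $E_J$ and on the segments $[z_n,x_n]$. In particular $J\in\mathcal I$. By \eqref{chain} and \eqref{skeleton},
\[
b(x_n)\le b(z_n)+C\le b_L(z_n)+C'\le b_L(x_n)+C'.
\]
Thus $b-b_L$ cannot diverge along $\{x_n\}$, and \eqref{fat} follows.
\vskip.1cm\noindent
{\it Step 3: a differential inequality.} In $D$ we consider the $C^1$ functions
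\[
w_1=-\frac1\mu\,\log v,\qquad w_2=-\frac1\kappa\,\log V.
\]
We write
\[
\xi=\nabla w_1,\qquad\eta=\nabla w_2,\qquad F=\A(\eta)-\A(\xi),\qquad G=|\xi|^p+|\eta|^p.
\]
Note that $G\ge1$, because $\partial_1w_2=1$. Since $v$ and $V$ are $p$-harmonic, we have in the weak sense
\[
\operatorname{div}F=P,\qquad\text{where } P=(p-1)\,\big(\kappa\,|\eta|^p-\mu\,|\xi|^p\big).
\]
We claim that there is $c>0$ such that, for all large $K$,
\begin{equation}\label{alg}
P+K\,\langle F,\eta-\xi\rangle\ge c\,G,\qquad P-p\,\mu\,\langle F,\xi\rangle\ge c\,G.
\end{equation}
All terms are $p$-homogeneous in $(\xi,\eta)$, so it suffices to argue on the compact set $\{G=1\}\subseteq\R^{2N}$. The first inequality holds because $P>0$ where $\xi=\eta$, while $\langle F,\eta-\xi\rangle>0$ elsewhere. The left-hand side of the second one equals
\[
(p-1)\,\kappa\,|\eta|^p+\mu\,|\xi|^p-p\,\mu\,\langle\A(\eta),\xi\rangle.
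\]
By Young's inequality this is at least $(p-1)(\kappa-\mu)|\eta|^p$, and it equals $\mu\,|\xi|^p$ for $\eta=0$. This proves \eqref{alg}.

We fix $K$ such that \eqref{alg} holds and $K\,(1-\theta/\theta')\ge p\,\mu$. By \eqref{fat} and $f\le1$, for every $\delta>0$ there is $\Lambda_\delta$ such that
\[
e^{K(w_2-w_1)}=\big(f\,g^{-\theta}\big)^{K/\mu}<\Lambda_\delta\,f^p\qquad\text{on }\{d_D\ge\delta\}.
\]
We define in $D$ the positive, bounded and locally Lipschitz function
\[
\Phi=\min\Big\{e^{K(w_2-w_1)},\ \Lambda_\delta\,f^p\Big\}.
\]
Almost everywhere, $\nabla\log\Phi$ equals either $K\,(\eta-\xi)$ or $p\,\mu\,(\e_1-\xi)$. The first alternative holds on $\{d_D\ge\delta\}$. By \eqref{alg} and the bound $p\,\mu\,|F|\le c\,G/2+C$, we get
\begin{equation}\label{diff}
\operatorname{div}(\Phi\,F)\ge\Phi\,\Big(\frac c2\,G-C\,1_{\{d_D<\delta\}}\Big),\qquad\big|\nabla\Phi^{1/p}\big|^p\le C\,\Phi\,G.
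\end{equation}
Here $c$ and $C$ do not depend on $\delta$.
\vskip.1cm\noindent
{\it Step 4: conclusion.} Let $\varphi\ge0$ be Lipschitz with compact support in $D$. We test \eqref{diff} with $\varphi^p$ and use Young's inequality. We then apply Lemma \ref{lm:geo}(c) to $\Phi^{1/p}\varphi$. This gives
\[
\int_D\Phi\,G\,\varphi^p\le C\int_D\Phi\,|\nabla\varphi|^p+C\int_{\{0<d_D<\delta\}}\Phi\,\varphi^p\le C\,(1+\delta^p)\int_D\Phi\,|\nabla\varphi|^p+C\,\delta^p\int_D\Phi\,G\,\varphi^p.
\]
We fix $\delta$ so small that the last term can be absorbed. Since $G\ge1$, we obtain
\begin{equation}\label{final}
\int_D\Phi\,\varphi^p\le C\int_D\Phi\,|\nabla\varphi|^p.
\end{equation}
Let $\zeta\ge0$ be Lipschitz with compact support in $\R^N$, and let $\chi_\tau=\min\{(f/\tau-1)_+,1\}$. Then $\varphi=\chi_\tau\,\zeta$ is allowed in \eqref{final}. Since $f\in W^{1,p}_{\rm loc}(\R^N)$,
\[
\int_D\Phi\,\zeta^p\,|\nabla\chi_\tau|^p\le2^p\,\Lambda_\delta\int_{\{\tau<f<2\tau\}}\zeta^p\,|\nabla f|^p\ \xrightarrow{\ \tau\to0\ }\ 0.
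\]
Hence \eqref{final} holds for $\varphi=\zeta$. As $\Phi$ is bounded, it also holds for $\varphi=e^{-\sigma|x|}$, for every $\sigma>0$. This gives $1\le C\,\sigma^p$, which is false for small $\sigma$.
\end{proof}

\section{Proof of the Main Theorem: the exact rate}\label{sec:7}

\begin{proof}[Proof of point {\rm (iv)}]
By point (iii), it suffices to prove the statement for $h=h_\Omega$. We write $\rho=\rho_\Omega$ and $X=\{0\}\cup\bigcup_{J\in\mathcal I}E_J$.
\vskip.1cm\noindent
{\it Step 1: properties of $\rho$.} The function $\rho$ is positively $1$-homogeneous and is finite exactly on the closed set $X$. It is $\kappa_J$-Lipschitz on $E_J$, for every $J\in\mathcal I$. It is increasing, because a diagonal matrix of norm at most $1$ maps each $E_J$ into itself and does not increase lengths. By \eqref{mono},
\begin{equation}\label{axes}
\rho(x)\ge a_\Omega\,|x|\quad\text{for } x\ne0,\qquad\rho(\e_i)=\kappa_{\{i\}}.
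\end{equation}
For the last identity, note that a segment in $E_I$ can change the $i$-th coordinate only if $i\in I$.

Let $L>0$ be larger than all the numbers $\kappa_J$ with $J\in\mathcal I$, and define $\rho_L$ by \eqref{infconv}. For $J\in\mathcal I$, $z\in E_J$ and every $x'$, we have
\[
\rho(x')\ge\rho(x'_J)\ge\rho(z)-L\,|x'-z|.
\]
Hence $\rho_L=\rho$ on $X$. Moreover, $\rho_L$ is positively $1$-homogeneous and
\begin{equation}\label{rhoL}
\rho_L(x)\ge L\,\operatorname{dist}(x,X),\qquad\rho_L(x)\ge\min\{a_\Omega,L\}\,|x|.
\end{equation}
In particular, $\rho_L\to\rho$ pointwise as $L\to\infty$.
\vskip.1cm\noindent
{\it Step 2: the upper bound on $h$.} For $J\in\mathcal I$ and $z\in E_J$, we have
\[
\rho_L(z+x)\ge\rho_L(z+x_J)\ge\rho_L(z)-\kappa_J\,|x_J|.
\]
Thus $\theta\,\rho_L$ is $J$-admissible for every $0<\theta<1$. We claim that
\begin{equation}\label{upper}
h\le C_{\theta,L}\,e^{-\theta\rho_L}\qquad\text{in }\R^N.
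\end{equation}
If not, we apply Lemma \ref{lm:blow} with $I=\emptyset$ and $\psi_n=\min\{\theta\,\rho_L,n\}$. The suprema of $h\,e^{\psi_n}$ are finite and diverge, so $|x_n|\to\infty$ and $J\ne\emptyset$. We obtain a non-zero $\widetilde v\in\mathcal H(\Omega_J)$ with $\widetilde v\le C\,e^{\nu|x_J|}$ and $\nu<\kappa_J$. This contradicts Theorem \ref{teo:liouville}.

Since $\theta$ and $L$ are arbitrary, \eqref{upper} gives
\[
\liminf_{t\to+\infty}-\frac{\log h(t\,x)}t\ge\rho(x).
\]
{\it Step 3: the lower bound on $h$.} Let $x\in X$ and take a path as in \eqref{rho}. We dilate it by $t$ and apply \eqref{lip} on each segment. Since $h(0)=1$, we get
\[
-\log h(t\,x)\le t\,\sum_{k=1}^m(\kappa_{I_k}+\varepsilon)\,|z_k-z_{k-1}|+m\,C_\varepsilon.
\]
Hence the upper limit of $-t^{-1}\log h(t\,x)$ is at most $\rho(x)$. For $x\notin X$ this is trivial. The formula for the limit is proved.

Finally, \eqref{upper} and \eqref{rhoL} give $h\le C\,e^{-a|x|}$ for every $a<a_\Omega$. By \eqref{axes} and the formula for the limit, for $a>a_\Omega$ such a bound fails along one of the axes.
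\end{proof}

\section{Examples and a counter-example}\label{sec:8}

\begin{exa}[The Laplacian]\label{ex:2}
For $p=2$, the condition in \eqref{kappa} reads $-\Delta g=\kappa^2g$. Picone's inequality gives $\kappa_2(\omega)^2\le\lambda_2(\omega)$. Conversely, the numbers $(\kappa'_k)^2$ in the proof of Lemma \ref{lm:sep} are Dirichlet eigenvalues of subsets of $\omega$, so they are at least $\lambda_2(\omega)$. This proves the first formula in \eqref{explicit}, and thus
\[
a_\Omega=\min_{1\le i\le N}\sqrt{\lambda_2(\omega_{\{i\}})},\qquad\text{with }\lambda_2(\emptyset)=+\infty.
\]
For $\Omega=\R\times\omega$ we have $\rho_\Omega(\e_1)=\sqrt{\lambda_2(\omega)}=\sqrt{\lambda_2(\Omega)}$. Hence the exponent in Remark \ref{rem:univ} is optimal for $p=2$.
\end{exa}

\begin{exa}[Slabs and planar sets]\label{ex:plane}
Let $\omega=(-R,R)$, and let $\kappa$ and $g$ be as in Lemma \ref{lm:sep}. A direct computation shows that $s=-g'/(\kappa\,g)$ solves
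\[
s'=(p-1)\,\kappa\,\frac{(1+s^2)^2}{1+(p-1)\,s^2}.
\]
Since $g(\pm R)=0$, the function $s$ increases from $-\infty$ to $+\infty$. Hence
\[
2\,R\,(p-1)\,\kappa=\int_\R\frac{1+(p-1)\,s^2}{(1+s^2)^2}\,ds=\frac{\pi\,p}2,
\]
which is the second formula in \eqref{explicit}. Let us set
\[
k_p=\frac{\pi\,p}{4\,(p-1)}.
\]
In the slab $\R^{N-1}\times(-1,1)$, the decay rate equals $k_p$ in every horizontal direction. If $N=2$, then $a_\Omega=k_p/\max\{R_1,R_2\}$, where $R_i$ is the limit of the half-length of the section $\Omega\cap\{x_i=t\}$ as $t\to+\infty$.

For $N=2$ we also have the universal bound
\[
u(x)\le C(p,q)\,M\,\exp\left(-k_p\,\frac{|x|}{r_\Omega}\right),
\]
and the strip shows that its exponent is optimal. Indeed, let $r_\Omega=1$. Some point of $\partial B_1$ lies outside $\Omega$, so $\Omega$ does not meet $\{|x_1|\ge1,\,|x_2|\ge1\}$. Radial barriers on exterior balls at $(2,\pm1)$, and Hopf's lemma for $e^{-k_px_1}g(x_2)$ with $R=1$, give
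\[
h_\Omega(2,x_2)\le C(p)\,(1-|x_2|)_+\le C'(p)\,g(x_2).
\]
By comparison, $h_\Omega\le C(p)\,e^{-k_px_1}$ for $x_1\ge2$. The other three directions are treated in the same way, and we conclude by point (iii).
\end{exa}

\begin{exa}[Optimal paths may be broken lines]
In $\R^3$, we consider a slab thickened along a line,
\[
\Omega=\{|x_3|<1\}\cup\{x_2^2+x_3^2<R^2\}.
\]
Here $\mathcal I=\{\{1\},\{2\},\{1,2\}\}$ and $\kappa_{\{2\}}=\kappa_{\{1,2\}}=k_p$. By monotonicity and scaling, $k:=\kappa_{\{1\}}\le C(p)/R$. Thus $k<k_p$ for large $R$. In this case, for $x=(x_1,x_2,0)$,
\[
\rho_\Omega(x)=\min_{s\in\R}\big\{k\,|s|+k_p\,|x-s\,\e_1|\big\}=
\begin{cases}
k\,|x_1|+\sqrt{k_p^2-k^2}\;|x_2|,&\text{if }k_p\,|x_1|\ge k\,|x|,\\
k_p\,|x|,&\text{otherwise}.
\end{cases}
\]
The tube slows down the decay in a whole cone of horizontal directions, although in all of them except $\pm\e_1$ the set eventually looks like the slab.
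\end{exa}

\begin{exa}[Failure at the threshold]\label{ex:end}
Let
\[
\Omega=\big\{x\in\R^2\,:\,|x_2|<1+(1+|x_1|)^{-1/2}\big\},
\]
so that $a_\Omega=k_p$. For $t\ge1$, we set $R=1+(1+2t)^{-1/2}$ and $k=k_p/R$, and take $g$ as in Example \ref{ex:plane}. The rectangle $(0,2t)\times(-R,R)$ is contained in $\Omega$. On its left side we have $h_\Omega\ge c>0$, with $c$ independent of $t$. Comparison with $c\,(e^{-kx_1}g(x_2)-e^{-2kt})$ gives
\[
e^{k_pt}\,h_\Omega(t\,\e_1)\ge c\,e^{(k_p-k)\,t}\,\big(1-e^{-kt}\big)\ \xrightarrow{\ t\to+\infty\ }\ +\infty.
\]
By point (iii), no positive solution of \eqref{LE} in $\Omega$ satisfies $u\le C\,e^{-a_\Omega|x|}$.
\end{exa}

\end{document}
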